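\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathcal{SD}}
\newcommand{\hsd}{\widehat{\mathcal{SD}}}
\newcommand{\parth}{\partial_\theta}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Anti-involutions on the super circle]{Anti-involutions of
differential operators on the super circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheng and Wang that the
superalgebra of differential operators on the super circle $S^{1|1}$
has five families of anti-involutions preserving the principal
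gradation. Such a map negates the grading operator up to a constant,
and it acts by a monomial $2\times2$ matrix on the plane spanned by
the invertible elements of weight $1/2$. The five families correspond
to the monomial matrices of square one. We also show that they form
exactly four conjugacy classes under graded automorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebra $\mathcal W_{1+\infty}$ of conformal field theory is a
central extension of the Lie algebra of differential operators on the
circle. Its quasifinite highest weight modules were determined by Kac
and Radul \cite{KR}, and their theory was carried over in \cite{AFMO}
to the analogous extension $\hsd$ for the super circle $S^{1|1}$. As
with matrices, subalgebras of classical type are cut out by
anti-involutions of the underlying associative algebra. For
representation theory one wants those which respect the principal
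gradation.

For the circle these anti-involutions were found by Kac, Wang and Yan
\cite{KWY}. For the super circle, Cheng and Wang
\cite[Theorem~3.1]{CW} proved that they fall into five families, and
went on to study the representations of the resulting subalgebras.
Their proof writes the images of $\theta\parth$, $\theta$, $\parth$,
$t$ and $D=t\partial_t$ in terms of ten unknown polynomials. It
separates two cases according to the image of the idempotent
$\theta\parth$, and solves the resulting equations in eight lemmas.
Related classifications were later obtained for matrix differential
operators \cite{BL}, and for quantum pseudodifferential operators in
the super case \cite{GL} and the matrix case \cite{BB}; the proof in
\cite{BB} also starts from idempotents and undetermined coefficients.
We know of no earlier proof of the Cheng--Wang theorem other than the
original one.

The purpose of this paper is to derive that theorem from two
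observations. First, the gradation is given by the commutator with an
element $H$ of the algebra, so a graded anti-automorphism sends $H$ to
$-H$ plus a constant. Secondly, the invertible elements of weight
$1/2$ span only a plane, on which squaring is the quadratic form
\[
 (p\,\theta+q\,t\parth)^2=pq\,t .
\]
A graded anti-automorphism must preserve this plane and permute its
two isotropic lines. Neither observation requires a division into
cases or the hypothesis $\sigma^2=1$. That hypothesis enters only at
the end, as a condition on a $2\times2$ matrix of numbers.

The ingredients have precedents. That an invertible polynomial is
constant is used in both \cite{KWY} and \cite{CW}. Finding the image
of the grading element first is familiar from the Virasoro algebra,
cf.\ \cite{CP}. The Euler derivation and the units of weight zero are
used to determine automorphisms of quantum generalized Weyl algebras
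in \cite{SV}. The square root $\theta+t\parth$ of $t$ is, as a matrix,
the cyclic element underlying the principal realization of
$A_1^{(1)}$ \cite{LW}. Producing anti-automorphisms by composing a
known one with automorphisms is a standard device, cf.\ \cite{BKL}. No
result of these papers is needed below.

In Section~\ref{sect_setup} we recall the algebra and its gradation.
Section~\ref{sect_invol} contains the statement and the whole proof of
the classification, including the existence of the five families. In
Section~\ref{sect_conj} we record a by-product: two of the families
are conjugate, and there are no other coincidences. The results of
\cite{CW} on quasifinite modules and dualities are not treated here.

\medskip
{\bf Notation.} Algebras are over $\C$, and $\C^\times=\C\setminus\{0\}$.
We write $\Z_+$ for the non-negative integers, $|X|$ for the parity of
$X$, and $\Ad u$ for the map $X\mapsto uXu^{-1}$.

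\section{The superalgebra $\sd_{as}$ and its principal gradation}
\label{sect_setup}

This section fixes the definitions, in the notation of \cite{CW}.

Let $t$ be an even variable, $\theta$ an odd one, and $D=t\partial_t$.
The associative superalgebra $\sd_{as}$ of regular differential
operators on $S^{1|1}$ has the basis
\[
 t^kD^lM,\qquad k\in\Z,\quad l\in\Z_+,\quad
 M\in\{\parth\theta,\ \theta\parth,\ \theta,\ \parth\}.
\]
Its even generators $t^{\pm1},D$ commute with its odd generators
$\theta,\parth$, and
\begin{equation}\label{eq_rel}
 [D,t]=t,\qquad \theta^2=\parth^2=0,\qquad
 \theta\parth+\parth\theta=1 .
\end{equation}
Together with $tt^{-1}=t^{-1}t=1$, these relations reduce any word in
the generators to a combination of basis elements, so they are
defining relations.

The \emph{principal gradation}
$\sd_{as}=\bigoplus_{j\in\frac12\Z}\sd_j$ gives $t,D,\theta,\parth$
the weights $1,0,\hf,-\hf$, respectively. Since $\parth\theta$ and
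$\theta\parth$ are orthogonal idempotents with sum $1$, we have an
isomorphism of algebras
\begin{equation}\label{eq_zero}
 \sd_0=\{f(D)\parth\theta+g(D)\theta\parth\mid f,g\in\C[w]\}
 \cong\C[w]\times\C[w].
\end{equation}

An \emph{anti-homomorphism} of $\sd_{as}$ is a parity-preserving
linear map $\sigma$ from $\sd_{as}$ to itself with $\sigma(1)=1$ and
\[
 \sigma(XY)=(-1)^{|X||Y|}\sigma(Y)\sigma(X)
\]
for homogeneous $X,Y$. It is an \emph{anti-automorphism} if it is
bijective, and an \emph{anti-involution} if $\sigma^2=1$. We call a
map \emph{graded} if it sends each $\sd_j$ into itself.

\section{Graded anti-involutions of $\sd_{as}$}
\label{sect_invol}

In this section we prove the following theorem. The four choices of
signs in part 2) are the families 2)--5) of \cite[Theorem~3.1]{CW}.

\begin{thm}[Cheng--Wang]\label{th_main}
The graded anti-involutions of $\sd_{as}$ are exactly the following
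maps, where $a\in\C$, $b\in\C^\times$ and $\ep,\delta\in\{\pm1\}$:
\begin{itemize}
\item[1)] $\sigma_{a,b}:\quad t\mapsto-t,\quad
  D\mapsto-D+a+\parth\theta,\quad \theta\mapsto bt\parth,\quad
  \parth\mapsto-(bt)^{-1}\theta$;
\item[2)] $\sigma_{\ep\delta,a}:\quad t\mapsto\ep t,\quad
  D\mapsto-D+a,\quad \theta\mapsto\delta\theta,\quad
  \parth\mapsto-\delta\parth$.
\end{itemize}
\end{thm}

We work with the elements
\[
 H=D+\hf\theta\parth,\qquad \eta=t\parth,\qquad u=\theta+\eta .
\]
By \eqref{eq_rel} they satisfy
\begin{align}
 [H,X]&=jX && (X\in\sd_j),\label{eq_H}\\
 (p\theta+q\eta)^2&=pq\,t && (p,q\in\C),\label{eq_sq}
\end{align}
where it suffices to check \eqref{eq_H} on the generators. In
particular $\theta\pm\eta$ are invertible. An anti-homomorphism or an
endomorphism of $\sd_{as}$ is determined by its values on
$\theta,\eta,H$, because
\begin{equation}\label{eq_back}
 t=u^2,\qquad \parth=t^{-1}\eta,\qquad D=H-\hf\theta\parth .
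\end{equation}

\subsection{The images of $H$, $\theta$ and $\eta$}
Let $\sigma$ be a graded anti-automorphism.

\begin{lem}\label{lem_H}
We have $\sigma(H)=-H+c$ for some $c\in\C$.
\end{lem}

\begin{proof}
For $X\in\sd_j$, applying $\sigma$ to \eqref{eq_H} gives
\[
 -[\sigma(H),\sigma(X)]=j\sigma(X)=[H,\sigma(X)].
\]
As $\sigma$ is onto, $\sigma(H)+H$ is central. It has weight zero, so
it equals some $f(D)\parth\theta+g(D)\theta\parth$. Commuting with
$\theta$ forces $f=g$, and commuting with $t$ forces $f(w+1)=f(w)$.
Hence it is a constant.
\end{proof}

\begin{lem}\label{lem_V}
The invertible elements of weight $\hf$ span the plane
$V=\C\theta\oplus\C\eta$. For some $p,q\in\C^\times$ we have
\[
 {\rm(i)}\quad \sigma(\theta)=p\theta,\ \ \sigma(\eta)=q\eta,
 \qquad\text{or}\qquad
 {\rm(ii)}\quad \sigma(\theta)=p\eta,\ \ \sigma(\eta)=q\theta .
\]
\end{lem}

\begin{proof}
If $v\in\sd_{1/2}$ is invertible, then $u^{-1}v$ and its inverse lie
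in $\sd_0$. By \eqref{eq_zero},
$u^{-1}v=\alpha\parth\theta+\beta\theta\parth$ with constants
$\alpha,\beta$, and so $v=\alpha\theta+\beta\eta\in V$. Since
$\theta\pm\eta$ are invertible, the first claim follows, and with it
$\sigma(V)=V$. Thus $\sigma(\theta)$ and $\sigma(\eta)$ are linearly
independent elements of $V$ of square zero. By \eqref{eq_sq}, one is a
multiple of $\theta$ and the other is a multiple of $\eta$.
\end{proof}

\subsection{The five families}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $\sigma$ be any anti-homomorphism whose values on $H,\theta,\eta$
are as in the two lemmas. From \eqref{eq_sq} and \eqref{eq_back} we get
\[
 \sigma(t)=-\sigma(u)^2=-pq\,t,\qquad
 \sigma(\parth)=-(pq\,t)^{-1}\sigma(\eta).
\]
So $\sigma(\theta\parth)=-\sigma(\parth)\sigma(\theta)$ is
$\parth\theta$ in case (i) and $\theta\parth$ in case (ii). Since
$\sigma(D)=-H+c-\hf\sigma(\theta\parth)$, the image of
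$(t,D,\theta,\parth)$ is
\begin{align}
 &\bigl(-pq\,t,\ \ -D+c-\hf,\ \ p\theta,\ \ -p^{-1}\parth\bigr)
   &&\text{in case (i)},\label{eq_i}\\
 &\bigl(-pq\,t,\ \ -D+c-1+\parth\theta,\ \ pt\parth,\ \
   -(pt)^{-1}\theta\bigr)
   &&\text{in case (ii)}.\label{eq_ii}
\end{align}
The endomorphism $\sigma^2$ fixes $H$, so it is the identity if and
only if it fixes $\theta$ and $\eta$. In case (i) this means
$p^2=q^2=1$, and \eqref{eq_i} becomes $\sigma_{\ep\delta,a}$ with
$\ep=-pq$, $\delta=p$, $a=c-\hf$. In case (ii) it means $pq=1$, and
\eqref{eq_ii} becomes $\sigma_{a,b}$ with $b=p$, $a=c-1$. Hence every
graded anti-involution is on the list.

For the converse it is now enough to realize both cases, for all
$p,q\in\C^\times$ and $c\in\C$, by graded anti-homomorphisms. The
assignment $\tau$ given by \eqref{eq_i} preserves weights and respects
the reversed defining relations: we have
\[
 [\tau(t),\tau(D)]=\tau(t),\qquad
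 -\tau(\parth)\tau(\theta)-\tau(\theta)\tau(\parth)=1,
\]
and $\tau(\theta),\tau(\parth)$ have square zero and commute with
$\tau(D)$ and with the invertible element $\tau(t)$. So $\tau$ extends
to a graded anti-homomorphism. It sends $(\theta,\eta,H)$ to
$(p\theta,q\eta,-H+c)$, which is case (i). Next, the identities
$u\theta=\eta u$, $u\eta=\theta u$ and $[H,u]=\hf u$ say that
\begin{equation}\label{eq_Ad}
 \Ad u:\quad \theta\mapsto\eta,\qquad \eta\mapsto\theta,\qquad
 H\mapsto H-\hf .
\end{equation}
Therefore $(\Ad u)\circ\tau$ sends $(\theta,\eta,H)$ to
$(p\eta,q\theta,-H+c+\hf)$. As $c$ is arbitrary, this gives all of
case (ii).
\end{proof}

\begin{rem}
Here, as in \cite[Theorem~3.1]{CW}, anti-involutions are required to
reverse the associative product and not only the bracket. The
subalgebras of $\hsd$ studied in \cite{CW} are the preimages of their
$(-1)$-eigenspaces.
\end{rem}

\section{Conjugacy of the anti-involutions and their subalgebras}
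\label{sect_conj}

For a graded anti-involution $\sigma$, let
$\sd^\sigma=\{X\in\sd_{as}\mid\sigma(X)=-X\}$, a graded Lie
superalgebra under the supercommutator. Cheng and Wang observed
\cite[Section~4]{CW} that the members of any one family are conjugate.
The plane $V$ also allows one to compare different families.

\begin{prop}
Under conjugation by graded automorphisms of $\sd_{as}$, the graded
anti-involutions form exactly four classes:
\[
 \{\sigma_{a,b}\},\qquad
 \{\sigma_{++,a}\}\cup\{\sigma_{+-,a}\},\qquad
 \{\sigma_{-+,a}\},\qquad \{\sigma_{--,a}\}.
\]
Moreover, $\Ad u$ restricts to an isomorphism of graded Lie
superalgebras from $\sd^{\sigma_{++,a}}$ onto $\sd^{\sigma_{+-,a+1}}$.
\end{prop}

\begin{proof}
Conjugation by the automorphism $D\mapsto D+s$ fixing
$t,\theta,\parth$ replaces $a$ by $a-2s$. Conjugation by the
automorphism $\theta\mapsto\alpha\theta$,
$\parth\mapsto\alpha^{-1}\parth$ fixing $t,D$ replaces $b$ by
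$\alpha^{-2}b$. So each family lies in a single class. The map
$\sigma_{+\pm,a}$ sends $(\theta,\eta,H)$ to
$(\pm\theta,\mp\eta,-H+a+\hf)$, and hence \eqref{eq_Ad} gives
\[
 (\Ad u)\circ\sigma_{++,a}\circ(\Ad u)^{-1}=\sigma_{+-,a+1}.
\]
This joins two of the families and proves the last assertion.

A graded automorphism preserves $V$ by Lemma~\ref{lem_V}, and then
$\C t$ by \eqref{eq_sq}. The traces of $\sigma$ on $\C t$ and on $V$
are therefore conjugacy invariants. On the four sets listed they take
the distinct values $(-1,0)$, $(1,0)$, $(-1,2)$ and $(-1,-2)$.
\end{proof}

\section{Concluding remarks}

A graded anti-involution of $\sd_{as}$ amounts to a constant $c$
together with one of the matrices
\[
 \begin{pmatrix}\pm1&0\\0&\pm1\end{pmatrix}
 \quad\text{(independent signs)},\qquad
 \begin{pmatrix}0&b^{-1}\\ b&0\end{pmatrix},
\]
acting on $V$. This explains why there are five families, and why just
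one of them has a second parameter. We end with two settings in which
the argument would have to be modified.

\begin{enumerate}
\item For the quantum pseudodifferential operators of \cite{GL}, the
algebra does not contain $D$. What should replace Lemma~\ref{lem_H}
there?
\item On $S^{1|N}$ with $N\ge2$ and all odd variables of weight $\hf$,
there are invertible elements of weight zero which involve $D$, such
as $1+D\theta_1\partial_{\theta_2}$. Does an analogue of
Lemma~\ref{lem_V} hold up to conjugation by such elements?
\end{enumerate}

\end{document}
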